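\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\plec}{\mathrm{plec}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pH}{{}^{p}\!H^0}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\Dsol}{D_{\scriptscriptstyle\blacksquare}}
\newcommand{\Dlis}{D_{\mathrm{lis}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
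\DeclareMathOperator{\Hck}{Hck}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Spd}{Spd}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}

\title[The plectic conjecture by splitting legs]{The plectic conjecture over local fields by splitting legs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li-Huerta's plectic theorem for local Shimura varieties and moduli spaces of local shtukas. Instead of passing from a Weil restriction $\R_{F/Q}H$ to $H$, we keep the group and the Fargues--Fontaine curve fixed and split each leg into $[F:Q]$ legs. The plectic diagram then comes from an ordinary diagonal, and the geometry left to check reduces to a bound on stalks.
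\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Nekov\'a\v{r}--Scholl \cite{NS16} expect the cohomology of a Shimura variety to have extra symmetries when its group is a Weil restriction from a totally real field $F$. The conjugacy classes of cocharacters of such a group are permuted by the \emph{plectic Galois group} $\Aut_F(F\otimes_\bQ\ov\bQ)$, which contains $\Gal(\ov\bQ/\bQ)$. Their \emph{plectic conjecture} \cite[Conjecture 6.1]{NS16} asks that the stabilizer of the Hodge cocharacter in this larger group act on the $\ell$-adic cohomology complex, extending the Galois action. Li-Huerta proved analogs over function fields \cite{LH21} and over local fields \cite{LH22}. Here we give a simpler proof of the local theorem.

Let $Q$ be a nonarchimedean local field with residue field $\bF_q$ and Weil group $W$. Let $F$ be a finite \'etale $Q$-algebra of degree $d\geq1$, let $H$ be a reductive group over $F$ with connected fibers, and put $G=\R_{F/Q}H$. The plectic Weil group $W^{\plec}\supseteq W$ is recalled in \ref{ss:group}. A conjugacy class of cocharacters $\mu$ has a stabilizer $W^{[\mu]}$ in $W^{\plec}$, and its field of definition $E$ satisfies $W_E=W\cap W^{[\mu]}$.

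Fix $b\in B(G)$, with $\sigma$-centralizer $G_b$, and a compact open subgroup $K\subseteq G(Q)$. Let $\ell\nmid q$ be a prime, and let $\La$ be the ring of integers in a finite extension of $\bQ_\ell(\sqrt q)$. We write $D(G_b(Q),\La)^{BP}$ for the category of complexes of smooth $G_b(Q)$-representations with a continuous action of a group $P$; see \ref{ss:solid}.

\begin{thmA}
Let $Q=\bQ_p$, and let $(G,b,\mu)$ be a local Shimura datum, with local Shimura variety $\cM_K$ at level $K$. Then $R\Gamma_c(\cM_{K,\mathbb{C}_p},\La)\in D(G_b(\bQ_p),\La)^{BW_E}$ is the restriction of a canonical object of $D(G_b(\bQ_p),\La)^{BW^{[\mu]}}$. The same holds with $\ov\bQ_\ell$ in place of $\La$.
\end{thmA}

This is a special case of a result about local shtukas. Let $Q$ be arbitrary, and let $\mu_\bullet=(\mu_i)_{i\in I}$ be any finite family of conjugacy classes of cocharacters, with fields of definition $E_i$. Write $f_{K\natural}({}'\IC_{\mu_\bullet})$ for the intersection homology complex of the moduli space $\Sht^I_{G,b,\leq\mu_\bullet,K}$; see \ref{ss:shtukas}.

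\begin{thmB}
The object $f_{K\natural}({}'\IC_{\mu_\bullet})\in D(G_b(Q),\La)^{B\prod_iW_{E_i}}$ is the restriction of a canonical object of $D(G_b(Q),\La)^{B\prod_iW^{[\mu_i]}}$.
\end{thmB}

\begin{rems*}\hfill
\begin{enumerate}[(1)]
\item Theorem A is \cite[Theorem C and Corollary 4.8]{LH22}, and Theorem B is \cite[Theorem 4.7]{LH22}, where the group $\prod_iW^{[\mu_i]}$ is written in coordinates. Both include the extension to \'etale algebras in \cite[Remark 4.10]{LH22}.
\item We lift the Hecke operator on $\Bun_G$ itself; see Theorem \ref{ss:main}. The lift depends on no auxiliary choice, and it is compatible with Hecke correspondences and change of level.
\item The results on global Shimura varieties in \cite[\S5]{LH22} are deduced from Theorem A by $p$-adic uniformization. We do not revisit that deduction or the uniformization theorem.
\end{enumerate}
\end{rems*}

Here is the argument for a single $\mu$. Put $\Sigma=\Hom_Q(F,\ov Q)$. Forgetting that a plectic automorphism is $F$-linear gives an inclusion
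\[
W^{\plec}\subseteq W^\Sigma\rtimes\fS_\Sigma .
\]
The group on the right is built from the Weil group of $Q$, and it is the natural symmetry group of $d$ legs on the curve of $Q$. Now $G_{\ov Q}$ is a product of factors indexed by $\Sigma$, so $\mu=\sum_\tau\mu_\tau$. We regard each $\mu_\tau$ as a cocharacter of $G$ and give it a leg of its own. The group $W^{[\mu]}$ fixes the tuple $(\mu_\tau)_\tau$. If $Y$ denotes the usual $W$-torsor over the space $\Div^1_Q$ of legs, then the diagonal $Y\to Y^\Sigma$ induces
\[
\Delta:\Div^1_E=Y/W_E\longrightarrow[Y^\Sigma/W^{[\mu]}].
\]
The Hecke stack of $G$ with $d$ legs pulls back under $\Delta$ to the Hecke stack of $G$ with one leg, because a divisor and its $d$-th multiple have the same complement.

It remains to match the coefficient sheaves. Along $\Delta$ the legs collide, but they modify different factors of $G$. On the open locus where all collisions are of this kind, a bound on stalks describes the fusion product by a formula that is visibly symmetric. This one formula shows both that the fusion product descends to $[Y^\Sigma/W^{[\mu]}]$ and that it pulls back to $\IC_\mu$. Finally, Hecke operators are constant along $Y^\Sigma$ by Fargues--Scholze \cite{FS21}, so the descent datum is an action of $W^{[\mu]}$.

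The idea of obtaining the action from $d$ legs, fusion, and this constancy is Li-Huerta's. It realizes the plectic diagram proposed in \cite[(1.3)]{NS16}, and it has relatives in work of Tamiozzo \cite{Tam19} and in a proposal of X.~Zhu reported in \cite{LH21}. Extending symmetries from the locus of distinct legs is the classical argument for the commutativity of fusion \cite{MV07}, and Hecke operators for Weil restrictions already appear in \cite[\S IX.6]{FS21}. More recently, Daniels--van Hoften--Kim--Zhang \cite{DvHKZ} used Igusa stacks and Hecke operators to construct local plectic actions on the torsion cohomology of abelian type Shimura varieties at completely split primes. They report that Feng--Tamiozzo--Zhang are studying general primes; we have not seen that work.

The proof in \cite{LH22} passes to $H$-bundles on the curve of $F$. It constructs a twisted diagonal into a symmetric power of $\Div^1_F$, and lifts it to reflex fields using the structure of $W^{[\mu]}$ and the fundamental group of $(\Div^1_F)^d$. It then develops Schubert varieties, Satake sheaves, and shtuka spaces over symmetric powers, and treats \'etale algebras by a K\"unneth formula. Choosing coset representatives would turn our $\Delta$ into the twisted diagonal. By staying with $G$ we never make that translation, and the steps just listed are replaced by formula \eqref{eq:plec}, Lemma \ref{ss:key}, and descent along a finite group. The foundations that we take from \cite{FS21} also underlie \cite{LH22}, and we use no result of \cite{LH22}.

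\subsection*{Outline}
The results of Fargues--Scholze that we need are stated in \S\ref{s:recall}. We split the legs in \S\ref{s:diagram}, construct the coefficient sheaf in \S\ref{s:sheaves}, and deduce Theorems A and B in \S\ref{s:proof}.

\section{Hecke stacks and Hecke operators}\label{s:recall}
This section fixes notation and states what we use from \cite{FS21}. Everything in it holds for an arbitrary connected reductive group $G$ over $Q$.

Our v-stacks live over $*=\Spd\ov\bF_q$, and our derived categories are $\infty$-categories. A locally profinite group and its v-sheaf are denoted by the same letter.

\subsection{}\label{ss:legs}
Let $\ov Q$ be a separable closure of $Q$, let $C$ be its completion, and put $Y=\Spd C$. Then $Y$ is a $W$-torsor over the space $\Div^1_Q$ of degree one divisors on the Fargues--Fontaine curve of $Q$. For a finite extension $E\subseteq\ov Q$ of $Q$, the quotient $Y/W_E=\Div^1_E$ is finite \'etale over $\Div^1_Q$, and it is separated \cite[Proposition II.1.21]{FS21}.

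Write $X^+$ for the set of conjugacy classes of cocharacters of $G_{\ov Q}$. Viewed as dominant cocharacters, they form a partially ordered monoid on which $W$ acts through a finite quotient. Put $d_\nu=\langle2\rho,\nu\rangle$, and for a tuple $\la\in(X^+)^J$ put $d_\la=\sum_jd_{\la_j}$.

A geometric point $y$ of $Y$ has an underlying divisor $x$, which we call its \emph{leg}. The completed local ring $\cO_x$ of the curve at $x$ is a complete discrete valuation ring. The point $y$ embeds $\ov Q$ in its residue field, and by Hensel's lemma this lifts to a $Q$-embedding $\iota_y:\ov Q\to\cO_x$. We have $\iota_{wy}=\iota_y\circ w^{-1}$ for $w\in W$. Hence $\nu\in X^+$ gives a conjugacy class $y(\nu)$ of cocharacters of $G_{\cO_x}$, and
\begin{equation}\label{eq:transport}
(wy)(w\nu)=y(\nu).
\end{equation}

\subsection{}\label{ss:hecke}
Let $S$ be a small v-stack equipped with a relative effective Cartier divisor $D$ on the curve, that is, with a map $S\to\Div^n_Q$. The \emph{Hecke stack} $\Hck_S\to S$ parametrizes modifications $\cE\dashrightarrow\cE'$ of $G$-bundles along $D$. The \emph{local Hecke stack} $\cH_S\to S$ is defined in the same way using bundles on the completion along $D$ \cite[Definition VI.1.6]{FS21}, and it receives a map from $\Hck_S$. Both commute with base change in $S$, and neither changes if $D$ is replaced by a positive multiple.

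A geometric point $h$ of $\cH_S$ has a relative position $\nu_x$ at each of the distinct points $x$ of $D$. Put $\dim h=\sum_xd_{\nu_x}$. \'Etale complexes on $\cH_S$ with bounded support carry a \emph{relative perverse $t$-structure}. A complex lies in $\pD^{\leq0}$ if and only if its stalk at every $h$ lies in degrees $\leq-\dim h$, and base change in $S$ is $t$-exact \cite[VI.7.1 and VI.7.4]{FS21}. In particular, since \'etale complexes satisfy descent \cite[Proposition 17.3]{Sch17}, perverse sheaves descend along finite \'etale covers of $S$.

Write $\Sat(S)$ for the category of flat perverse sheaves on $\cH_S$ that are universally locally acyclic over $S$ \cite[Definition VI.7.8]{FS21}. These conditions are stable under base change and can be checked on a cover of $S$. As in \cite{FS21}, a Satake sheaf with coefficients in $\La$ is a compatible system of such sheaves modulo the powers of $\ell$. Arguments with perverse sheaves below are made modulo $\ell^n$, compatibly in $n$.

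\subsection{}\label{ss:fusion}
Let $\nu\in X^+$ be defined over $E$. Write $a$ for the inclusion of the Schubert cell of $\nu$ in $\cH_{\Div^1_E}$, and put $\IC_\nu=\pH(a_!\La[d_\nu])$. This sheaf belongs to $\Sat(\Div^1_E)$, and it is compatible with change of coefficients \cite[Proposition VI.7.5]{FS21}. It is supported in relative positions $\leq\nu$, and it equals $\La[d_\nu]$ on the cell of $\nu$. As $a_!\La[d_\nu]$ lies in $\pD^{\leq0}$, the cone of $a_!\La[d_\nu]\to\IC_\nu$ lies in $\pD^{\leq-2}$. Therefore
\begin{equation}\label{eq:stalk}
\text{the stalks of $\IC_\nu$ in position $\nu'<\nu$ lie in degrees $\leq-d_{\nu'}-2$.}
\end{equation}

Now let $\la\in(X^+)^J$, with $\la_j$ defined over $E_j$. Give $S=\prod_j\Div^1_{E_j}$ the divisor $\sum_jx_j$, where $x_j$ is the $j$-th leg, and order $J$ as $\{1,\dots,n\}$. Let $\cC\to S$ be the stack of chains
\[
\cF_0\dashrightarrow\cF_1\dashrightarrow\dots\dashrightarrow\cF_n
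\]
of $G$-bundles on the completion along $\sum_jx_j$, whose $j$-th arrow is a modification at $x_j$ bounded by $\la_j$. Composing the arrows gives a map $m:\cC\to\cH_S$, which is proper and representable in spatial diamonds. The $j$-th arrow gives a map $p_j:\cC\to\cH_{\Div^1_{E_j}}$. The \emph{fusion product}
\[
\IC_\la=Rm_*\big(p_1^*\IC_{\la_1}\otimes^{\mathbb L}\dots\otimes^{\mathbb L}p_n^*\IC_{\la_n}\big)
\]
belongs to $\Sat(S)$ \cite[VI.9.4 and its proof]{FS21}.

\subsection{}\label{ss:extension}
Keep $S=\prod_j\Div^1_{E_j}$. Let $S^\circ\subseteq S$ be the open locus where the legs $x_j\in\Div^1_Q$ are pairwise distinct, and let $u:\cH_{S^\circ}\to\cH_S$ be the inclusion.
\begin{prop*}
For every open $U\subseteq S$ containing $S^\circ$, the restriction functor $\Sat(S)\to\Sat(U)$ is fully faithful.
\end{prop*}
\begin{proof}
By \cite[Proposition VI.9.3 and its proof]{FS21}, every $\cA\in\Sat(S)$ satisfies $\cA=\pH(Ru_*u^*\cA)$. (The base there is $(\Div^1_Q)^J$. This suffices, since $\cA$ is a summand of $\pi^*\pi_*\cA$ for the finite \'etale map $\pi:S\to(\Div^1_Q)^J$.) The identity persists over $U$. By adjunction, morphisms between objects of $\Sat(S)$ are therefore the same over $U$ as over $S^\circ$, and this applies to $U=S$ as well.
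\end{proof}

\subsection{}\label{ss:solid}
For a small v-stack $Z$, write $\Dsol(Z)$ for the category of solid complexes of $\La$-modules. It satisfies v-descent and has the following properties.
\begin{enumerate}[a)]
\item Every pullback $f^*$ has a left adjoint $f_\natural$, which satisfies base change and the projection formula \cite[Proposition VII.3.1]{FS21}.
\item The pullback $\Dsol(Z)\to\Dsol(Z\times Y)$ is fully faithful \cite[Proposition VII.2.6]{FS21}.
\item For Artin v-stacks $Z$, there are full subcategories $\Dlis(Z)\subseteq\Dsol(Z)$. They are stable under pullback and summands, they contain $e_\natural\La$ for every separated \'etale map $e$ to $Z$, and $\Dlis([*/G_b(Q)])=D(G_b(Q),\La)$ \cite[VII.6.1, VII.6.2 and VII.7.1]{FS21}.
\end{enumerate}
For a locally profinite group $P$, the category $\Dlis(Z)^{BP}$ is the full subcategory of $\Dsol(Z\times[*/P])$ of objects whose pullback to $Z$ lies in $\Dlis(Z)$ \cite[\S IX.1]{FS21}.

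\subsection{}\label{ss:operators}
Let $S$ be as in \ref{ss:hecke}, and let $\cA\in\Sat(S)$. Following \cite[\S IX.2]{FS21}, write ${}'\cA=\mathbb{D}(\cA)^\vee$ for the solid dual of its relative Verdier dual. We use the same symbol for pullbacks of ${}'\cA$. The bundles $\cE$ and $\cE'$ define maps $h_1:\Hck_S\to\Bun_G$ and $h_2:\Hck_S\to\Bun_G\times S$, and the \emph{Hecke operator} of $\cA$ is
\[
T_\cA:\Dlis(\Bun_G)\to\Dsol(\Bun_G\times S),\qquad T_\cA(M)=h_{2\natural}(h_1^*M\otimes{}'\cA).
\]
The two duals commute with base change in $S$ \cite[IV.2.15 and VII.4.1]{FS21}, so $T_\cA$ does too by \ref{ss:solid}.a). If $\cA$ is supported on a closed substack with inclusion $i$, then ${}'\cA=i_\natural i^*({}'\cA)$ \cite[Proposition VII.4.3]{FS21}, so $T_\cA$ can be computed on that substack.

\begin{thm*}[{\cite[Proposition IX.2.1 and Corollary IX.2.3]{FS21}}]
Let $\IC_\la$ be as in \ref{ss:fusion}, and let $M\in\Dlis(\Bun_G)$. Then the pullback of $T_{\IC_\la}(M)$ to $\Bun_G\times Y^J$ comes from an object of $\Dlis(\Bun_G)$.
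\end{thm*}

Fargues--Scholze index their kernels by representations of powers of the $L$-group. Over $Y^J$, the sheaf $\IC_\la$ is a summand of such a kernel, which gives the form above. This theorem concerns ordered legs only. It is the result behind \cite[Proposition IX.3.2]{FS21}, the corresponding input in \cite{LH22}.

\section{The plectic diagram}\label{s:diagram}
From now on $G=\R_{F/Q}H$. We first place the plectic group inside a wreath product of $W$. We then read off the plectic diagram from the diagonal of $Y$.

\subsection{}\label{ss:group}
For a finite set $J$ and an object $Z$ with a $W$-action, the group $W^J\rtimes\fS_J$ acts on $Z^J$. We write its elements as $g=((w_j)_j,\sigma)$, acting by $(gz)_{\sigma(j)}=w_jz_j$.

Put $\Sigma=\Hom_Q(F,\ov Q)$, and identify $F\otimes_Q\ov Q$ with $\ov Q{}^\Sigma$ by $f\otimes c\mapsto(\tau(f)c)_\tau$. The group of $Q$-algebra automorphisms of $\ov Q{}^\Sigma$ is $\Gal(\ov Q/Q)^\Sigma\rtimes\fS_\Sigma$. An element $((w_\tau)_\tau,\sigma)$ fixes $F$ pointwise exactly when $\sigma(\tau)=w_\tau\circ\tau$ for all $\tau$. Thus the Weil form of $\Aut_F(F\otimes_Q\ov Q)$ is
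\begin{equation}\label{eq:plec}
W^{\plec}=\big\{((w_\tau)_\tau,\sigma)\in W^\Sigma\rtimes\fS_\Sigma\ :\ \sigma(\tau)=w_\tau\circ\tau\text{ for all }\tau\big\}.
\end{equation}
The embedding $w\mapsto\mathrm{id}\otimes w$ of $W$ sends $w$ to the element with all $w_\tau$ equal to $w$. (When $F\subseteq\ov Q$ is a field, extend each $\tau$ to some $s_\tau\in W$. Then the elements $s_{\sigma(\tau)}^{-1}w_\tau s_\tau$ give the familiar coordinates $W^{\plec}\cong W_F^d\rtimes\fS_d$. We will not need them.)

We have $G_{\ov Q}=\prod_\tau H_\tau$, where $H_\tau=H\otimes_{F,\tau}\ov Q$. So each $\mu\in X^+$ is uniquely a sum $\sum_\tau\mu_\tau$, where $\mu_\tau\in X^+$ factors through $H_\tau$. The plectic action on $X^+$ comes from viewing $\mu$ as a class of cocharacters of $H$ over $F\otimes_Q\ov Q$, so it is given by $(g\mu)_{\sigma(\tau)}=w_\tau\mu_\tau$. In other words, the map
\[
X^+\to(X^+)^\Sigma,\qquad\mu\mapsto(\mu_\tau)_\tau
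\]
is $W^{\plec}$-equivariant. In particular, $W^{[\mu]}$ fixes the tuple $(\mu_\tau)_\tau$. It is open of finite index in $W^\Sigma\rtimes\fS_\Sigma$, because $W$ acts on $\Sigma$ and $X^+$ through finite quotients.

\subsection{}\label{ss:diagram}
Given $\mu_\bullet\in(X^+)^I$, put
\[
J=I\times\Sigma,\qquad\la=(\mu_{i,\tau})_{(i,\tau)\in J},\qquad P=\prod_iW^{[\mu_i]}\subseteq W^J\rtimes\fS_J .
\]
By \ref{ss:group}, the subgroup $P$ is open of finite index, and it fixes $\la$. Put
\[
S_{\mu_\bullet}=\prod_i\Div^1_{E_i}=Y^I/\prod_iW_{E_i},\qquad S^{\plec}=[Y^J/P].
\]
The sum of the legs is invariant under $W^J\rtimes\fS_J$, so it defines a divisor over $S^{\plec}$.

An element $w$ of $W\subseteq W^{\plec}$ sends the constant tuple $(y)_\tau\in Y^\Sigma$ to $(wy)_\tau$. Hence the diagonal $Y^I\to Y^J$ is equivariant for $\prod_iW_{E_i}\to P$, which gives the lower square of
\begin{equation}\label{eq:diagram}
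\begin{split}
\xymatrix{
\Hck_{S_{\mu_\bullet}}\ar[r]\ar[d] & \Hck_{S^{\plec}}\ar[d]\\
S_{\mu_\bullet}\ar[r]^-{\Delta}\ar[d] & S^{\plec}\ar[d]\\
{[*/\prod_iW_{E_i}]}\ar[r] & {[*/P]}.
}
\end{split}
\end{equation}
The divisor over $S^{\plec}$ pulls back to $d$ times the divisor over $S_{\mu_\bullet}$. By \ref{ss:hecke}, this gives the upper square and shows that it is Cartesian. The same holds for local Hecke stacks.

\section{Plectic Satake sheaves}\label{s:sheaves}
We now construct a Satake sheaf over $S^{\plec}$ whose pullback under $\Delta$ is $\IC_{\mu_\bullet}$. The main point is a symmetric formula for the fusion product, valid wherever colliding legs modify different factors of $G$.

In \ref{ss:locus} and \ref{ss:key}, we allow any finite set $J$, any $\la\in(X^+)^J$, and any open subgroup $P\subseteq W^J\rtimes\fS_J$ of finite index that fixes $\la$. This covers both the triple of \ref{ss:diagram} and the triple $(I,\mu_\bullet,\prod_iW_{E_i})$.

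\subsection{}\label{ss:locus}
Put $S=[Y^J/P]$. Choose a finite Galois extension $L/Q$ such that $W_L$ acts trivially on $\Sigma$ and $X^+$, and such that $W_L^J\subseteq P$. Then $S_L=(\Div^1_L)^J$ is a torsor over $S$ under the finite group $P/W_L^J$.

A geometric point $(y_j)_j$ of $Y^J$ determines the pairs $(x_j,y_j(\la_j))$, where $x_j$ is the leg of $y_j$. By \eqref{eq:transport}, acting by $P$ only permutes these pairs. So any condition that is symmetric in them makes sense on $S$. At a leg $x$ we have $G_{\cO_x}=\prod_tH_t$, where $t$ runs over $\Hom_Q(F,\cO_x)$.

\begin{defn*}\hfill
\begin{enumerate}[a)]
\item Let $U\subseteq S$ be the locus where, for each leg $x$ and each factor $H_t$ of $G_{\cO_x}$, there is at most one $j$ such that $x_j=x$ and $y_j(\la_j)$ has nonzero component in $H_t$.
\item Let $a:\cH^\la_U\to\cH_U$ be the substack where, at every geometric point, the relative position at each leg $x$ equals $\sum_{x_j=x}y_j(\la_j)$.
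\end{enumerate}
\end{defn*}

The locus $U$ contains all points with distinct legs, and it is open. Indeed, two legs $x_j$ and $x_{j'}$ of a point of $S_L$ agree exactly when $y_{j'}=\gamma y_j$ for some $\gamma\in\Gal(L/Q)$. In that case $y_{j'}(\la_{j'})=y_j(\gamma^{-1}\la_{j'})$, so whether $j$ and $j'$ violate a) depends only on $(j,j',\gamma)$. The complement of the preimage $U_L\subseteq S_L$ of $U$ is thus a finite union of closed subsets $\{y_{j'}=\gamma y_j\}$.

\subsection{}\label{ss:key}
Over $U$, the fusion product can be described without ordering the legs.
\begin{lem*}
The map $a$ is a locally closed immersion. Put $\cP_\la=\pH(a_!\La[d_\la])$. If $P=\prod_jW_{E_j}$, so that we are in the setting of \ref{ss:fusion}, then there is a natural isomorphism $\cP_\la\cong\IC_\la|_U$.
\end{lem*}
\begin{proof}
The first claim can be checked over $S_L$, so we may assume that $P$ is a product throughout.

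Consider a geometric point of $\cC$ over $U$. It is a chain whose arrows have relative positions $\nu_j\leq y_j(\la_j)$; let $h$ be its composite. Over each $\cO_x$, the chain is a product of chains of $H_t$-bundles. A modification bounded by $0$ is an isomorphism. So by the definition of $U$, all arrows in the chain of $H_t$-bundles are isomorphisms, with at most one exception, whose index depends only on the point of $U$. The bundles before the exceptional arrow are identified with the source of $h$, and those after it with the target of $h$.

It follows that $h$ determines the chain up to unique isomorphism. It also follows that $h$ has relative position $\sum_{x_j=x}\nu_j$ at $x$, so that
\[
\dim h=\sum_jd_{\nu_j}.
\]
Conversely, the same recipe factors every geometric point of $\cH^\la_U$ into a chain with $\nu_j=y_j(\la_j)$ for all $j$.

Over $U$, the proper map $m$ is therefore injective on geometric points, and hence a closed immersion \cite[Lemmas 12.5 and 12.11]{Sch17}. It identifies the open substack of $\cC|_U$ where all $\nu_j=y_j(\la_j)$ with $\cH^\la_U$. This proves the first claim.

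On that open substack, $\bigotimes_jp_j^*\IC_{\la_j}$ equals $\La[d_\la]$. Adjunction gives a map
\[
\epsilon:a_!\La[d_\la]\to\IC_\la|_U,
\]
which is an isomorphism on $\cH^\la_U$ and outside the image of $m$. At any other point $h$, the source vanishes, and the stalk of the target is the tensor product of the stalks of the $\IC_{\la_j}$ in positions $\nu_j$. The $j$-th factor lies in degrees $\leq-d_{\nu_j}$. For some $j$ we have $\nu_j<y_j(\la_j)$, and then \eqref{eq:stalk} improves this bound by $2$. So the tensor product lies in degrees $\leq-\dim h-2$. Thus the cone of $\epsilon$ lies in $\pD^{\leq-2}$, and $\pH(\epsilon)$ is an isomorphism. Since $\IC_\la$ is perverse, we are done.
\end{proof}

\begin{rem*}
In \cite[2.8]{LH22}, the coefficient sheaf is introduced by the formula $\pH(a_!\La[d_\la])$ over the whole base, and it is then used as the fusion product. The two agree for one leg and away from collisions, but they can differ outside $U$. For two colliding legs of type $(1,0)$ for $\mathrm{GL}_2$, the formula gives $\IC_{(2,0)}$ rather than the convolution. We always mean the fusion product, which is the sheaf whose homology has the Weil group action in \cite[Theorems 3.4 and 4.7]{LH22}.
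\end{rem*}

\subsection{}\label{ss:sheaf}
Return to the triple $(J,\la,P)$ of \ref{ss:diagram}, so that $S=S^{\plec}$.
\begin{prop*}
The sheaf $\cP_\la$ extends to an object $\IC^{\plec}$ of $\Sat(S^{\plec})$, and this extension is unique up to unique isomorphism. Its pullback to $S_L$ is $\IC_\la$, and there is a canonical isomorphism $\Delta^*\IC^{\plec}\cong\IC_{\mu_\bullet}$.
\end{prop*}
\begin{proof}
The formation of $\cP_\la$ commutes with base change in $U$, since both $a_!$ and $\pH$ do. So Lemma \ref{ss:key} identifies the pullback of $\cP_\la$ to $U_L$ with $\IC_\la|_{U_L}$. The latter thereby acquires a descent datum
\[
g^*\IC_\la|_{U_L}\cong\IC_\la|_{U_L},\qquad g\in P/W_L^J.
\]
Both $g^*\IC_\la$ and $\IC_\la$ lie in $\Sat(S_L)$. By Proposition \ref{ss:extension}, these isomorphisms extend uniquely over $S_L$, and the extensions still satisfy the cocycle condition. Hence $\IC_\la$ descends to the required $\IC^{\plec}$. Given two extensions of $\cP_\la$, the same proposition extends their identification over $U_L$ uniquely and equivariantly over $S_L$. This proves uniqueness. In particular, $\IC^{\plec}$ depends neither on $L$ nor on an ordering of $J$.

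Next, let $(y_i)_i$ be a geometric point of $Y^I$ with distinct legs $x_i$. For its image in $Y^J$, the indices with leg $x_i$ are the $(i,\tau)$ for $\tau\in\Sigma$. Their cocharacters $y_i(\mu_{i,\tau})$ lie in pairwise different factors of $G_{\cO_{x_i}}$, and they add up to $y_i(\mu_i)$. Therefore $\Delta$ maps $S_{\mu_\bullet}^\circ$ into $U$, and over $S_{\mu_\bullet}^\circ$ the substack $\cH^\la_U$ pulls back to the locus of relative position $\mu_\bullet$. As $d_\la=d_{\mu_\bullet}$, we obtain isomorphisms
\[
\Delta^*\IC^{\plec}\cong\Delta^*\cP_\la\cong\cP_{\mu_\bullet}\cong\IC_{\mu_\bullet}\qquad\text{over }S_{\mu_\bullet}^\circ,
\]
where the last one is Lemma \ref{ss:key} for $\mu_\bullet$. Their composite extends uniquely over $S_{\mu_\bullet}$ by Proposition \ref{ss:extension}.
\end{proof}

\section{The plectic conjecture over local fields}\label{s:proof}
In this section we show that the Hecke operator of $\IC^{\plec}$ lifts the Hecke operator of $\IC_{\mu_\bullet}$. Evaluating it on one object gives Theorem B, and Theorem A is the minuscule case.

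\subsection{}\label{ss:descent}
The following lemma turns descent data into group actions. For $P=W^J$, the argument is that of \cite[Corollaries VII.2.7 and VII.2.8]{FS21}.
\begin{lem*}
Let $P\subseteq W^J\rtimes\fS_J$ be an open subgroup. Pullback identifies $\Dlis(\Bun_G)^{BP}$ with the full subcategory of objects of $\Dsol(\Bun_G\times[Y^J/P])$ whose pullback to $\Bun_G\times Y^J$ comes from $\Dlis(\Bun_G)$.
\end{lem*}
\begin{proof}
By v-descent, the functor $\Dsol(\Bun_G\times[*/P])\to\Dsol(\Bun_G\times[Y^J/P])$ is the cosimplicial limit of the pullback functors
\[
\Dsol(\Bun_G\times P^n)\to\Dsol(\Bun_G\times P^n\times Y^J).
\]
These are fully faithful, by applying \ref{ss:solid}.b) once for each element of $J$. So the limit is fully faithful, and an object is in its essential image if and only if each of its terms is. Every term is a pullback of the term with $n=0$, so it suffices to check that one. Finally, membership in $\Dlis(\Bun_G)^{BP}$ means that this term comes from $\Dlis(\Bun_G)$.
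\end{proof}

\subsection{}\label{ss:main}
By Theorem \ref{ss:operators} and Lemma \ref{ss:descent}, the functor $T_{\mu_\bullet}=T_{\IC_{\mu_\bullet}}$ takes values in $\Dlis(\Bun_G)^{B\prod_iW_{E_i}}$. This is its usual Weil group action.
\begin{thm*}
There is a canonical functor
\[
T^{\plec}_{\mu_\bullet}:\Dlis(\Bun_G)\to\Dlis(\Bun_G)^{B\prod_iW^{[\mu_i]}}
\]
whose composite with restriction to $\prod_iW_{E_i}$ is canonically isomorphic to $T_{\mu_\bullet}$.
\end{thm*}
\begin{proof}
Take $T^{\plec}_{\mu_\bullet}=T_{\IC^{\plec}}$, and recall from \ref{ss:operators} that Hecke operators commute with base change. By Proposition \ref{ss:sheaf}, the pullback of $T^{\plec}_{\mu_\bullet}(M)$ to $\Bun_G\times S_L$ is $T_{\IC_\la}(M)$. By Theorem \ref{ss:operators}, its further pullback to $\Bun_G\times Y^J$ comes from $\Dlis(\Bun_G)$. So Lemma \ref{ss:descent} shows that $T^{\plec}_{\mu_\bullet}$ takes values in $\Dlis(\Bun_G)^{BP}$, where $P=\prod_iW^{[\mu_i]}$.

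Proposition \ref{ss:sheaf} also gives $\Delta^*\circ T^{\plec}_{\mu_\bullet}\cong T_{\mu_\bullet}$. Under the full embeddings of Lemma \ref{ss:descent}, the lower square of \eqref{eq:diagram} identifies $\Delta^*$ with restriction along $\prod_iW_{E_i}\to P$.
\end{proof}

\subsection{}\label{ss:shtukas}
We turn to Theorem B. Let $\cE_b$ be the $G$-bundle attached to $b$, so that $\cE_1$ is trivial. Consider the v-sheaf over $S_{\mu_\bullet}$ of modifications $\cE_1\dashrightarrow\cE_b$ bounded by $\mu_\bullet$, where the bounds are added when legs collide. Its quotient by $K$ is $\Sht^I_{G,b,\leq\mu_\bullet,K}$. Write
\[
f_K:[\Sht^I_{G,b,\leq\mu_\bullet,K}/G_b(Q)]\to[*/G_b(Q)]\times S_{\mu_\bullet}
\]
for the structure map. The intersection homology complex is $f_{K\natural}({}'\IC_{\mu_\bullet})$.

The bundles $\cE_1$ and $\cE_b$ define maps $e_K:[*/K]\to\Bun_G$ and $e_b:[*/G_b(Q)]\to\Bun_G$. The first is separated and \'etale, since $[*/G(Q)]$ is open in $\Bun_G$ \cite[Theorem III.2.4]{FS21}. Hence $e_{K\natural}\La$ lies in $\Dlis(\Bun_G)$ by \ref{ss:solid}.c).

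\begin{cor*}
The object $e_b^*T^{\plec}_{\mu_\bullet}(e_{K\natural}\La)$ of $D(G_b(Q),\La)^{B\prod_iW^{[\mu_i]}}$ restricts to the object $f_{K\natural}({}'\IC_{\mu_\bullet})$ of $D(G_b(Q),\La)^{B\prod_iW_{E_i}}$.
\end{cor*}
\begin{proof}
By \ref{ss:operators}, we can compute $T_{\mu_\bullet}$ on the closed substack of $\Hck_{S_{\mu_\bullet}}$ of modifications bounded by $\mu_\bullet$. By definition, the source of $f_K$ is the base change of this substack along the map $e_K\times e_b$ to $\Bun_G\times\Bun_G$. So base change and the projection formula give
\[
e_b^*T_{\mu_\bullet}(e_{K\natural}\La)\cong f_{K\natural}({}'\IC_{\mu_\bullet}),
\]
as in \cite[\S IX.3]{FS21}. Now apply Theorem \ref{ss:main}.
\end{proof}

Hecke correspondences and changes of level come from morphisms between the objects $e_{K\natural}\La$. Since $T^{\plec}_{\mu_\bullet}$ is a functor, they respect the plectic action.

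\subsection{}
Finally, we deduce Theorem A. Let $Q=\bQ_p$, let $I$ be a singleton, and let $(G,b,\mu)$ be a local Shimura datum. The base change of $\Sht_{G,b,\leq\mu,K}$ to $\Spd\breve E$ is the diamond of $\cM_K$, a smooth rigid space of dimension $d_\mu$ \cite[\S24.1]{SW20}. The action of $W_E$ on its cohomology comes from this descent to $\Div^1_E$.

\begin{cor*}
The object $e_b^*T^{\plec}_\mu(e_{K\natural}\La)[-d_\mu]$ of $D(G_b(\bQ_p),\La)^{BW^{[\mu]}}$ restricts to the object $R\Gamma_c(\cM_{K,\mathbb{C}_p},\La)$ of $D(G_b(\bQ_p),\La)^{BW_E}$.
\end{cor*}
\begin{proof}
As $\mu$ is minuscule, its Schubert variety is a single smooth cell of dimension $d_\mu$. On it we have $\IC_\mu=\La[d_\mu]$, and hence ${}'\IC_\mu=\La(-d_\mu)[-d_\mu]$. As $f_K$ is smooth of dimension $d_\mu$, we have $f_{K\natural}\La\cong Rf_{K!}\La(d_\mu)[2d_\mu]$ \cite[Proposition VII.5.2 and the proof of Theorem IX.3.1]{FS21}. Therefore $f_{K\natural}({}'\IC_\mu)\cong Rf_{K!}\La[d_\mu]$, and Corollary \ref{ss:shtukas} applies.
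\end{proof}

Extending scalars from $\La$ to $\ov\bQ_\ell$ gives the last assertion of Theorem A.

\end{document}
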